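\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{question}[proposition]{Question}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\II}{\mathrm{II}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Q}{\mathcal Q}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Critical points of renormalised area in hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Nondegenerate critical points of renormalised area are minimal surfaces which
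satisfy a free boundary condition at infinity. Alexakis and Mazzeo showed that
in hyperbolic $3$-space such a surface with connected boundary is a plane. We
show that this rigidity persists for any number of boundary curves, but fails
in quotients for every orientable bordered surface of negative Euler
characteristic. Embedded critical surfaces exist in all Schottky manifolds near
the Fuchsian locus, and in all those with a sufficiently long-edged geodesic
spine, however the spine is twisted. In the second case their number tends to
infinity with the edge lengths. These surfaces continue through the ideal
boundary to closed embedded Willmore surfaces in conformally flat
$3$-manifolds.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

\noindent
A minimal surface in a hyperbolic $3$-manifold which reaches the ideal boundary
has infinite area. Truncating it at a small height $\epsilon$ above the boundary
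gives the expansion
\[\operatorname{Area}_\epsilon=\epsilon^{-1}\operatorname{Length}+\mathcal A+o(1),\]
whose constant term $\mathcal A$ is the renormalised area of Graham and Witten
\cite{GW}. Alexakis and Mazzeo \cite{AM} studied $\mathcal A$ as a function on
the space of minimal surfaces with variable boundary curve. Its gradient is the
third order coefficient of the surface at infinity, called the Neumann datum.
Nondegenerate critical points are therefore the solutions of a free boundary
problem on the ideal boundary.

In $\Hy^3$, and for connected boundary, the only solutions are the totally
geodesic planes \cite{AM}. This leaves open whether the functional has
interesting critical points once either restriction is dropped. The obvious
further solutions are totally geodesic surfaces and the annuli covered by
helicoids, and we know of no others in the literature. Direct methods are badly
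suited to the problem: a totally geodesic plane minimises $\mathcal A$ under
interior variations and maximises it under variations of the boundary.

We answer the question in both directions. Our main result,
Theorem \ref{thm:main}, concerns manifolds whose fundamental group is carried by
a trivalent geodesic graph with angles $2\pi/3$. If all edges are longer than a
universal constant, then every ribbon structure on the graph is realised by an
embedded critical surface. No assumption is made on the twisting along the
edges, and the constant does not depend on the graph. Longer edges give
arbitrarily many critical surfaces. Theorem \ref{thm:fuchsian} gives existence,
without any condition on lengths, near every Fuchsian Schottky group. In
$\Hy^3$, on the other hand, additional boundary curves do not help
(Theorem \ref{thm:rigid}). We do not prove existence in every Schottky manifold.

The construction prescribes the boundary condition first and the ambient
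manifold last. The Neumann datum vanishes precisely when the Hopf differential
is imaginary along the boundary. Such differentials form a finite dimensional
space, and each small one yields a solution of the Gauss equation which extends
analytically across the ideal boundary. The parameters are exactly as many as
the real dimension of Schottky space. It remains to adjust the monodromy, which
we do with Brouwer's theorem.

Section \ref{sec:pre} sets up the boundary condition and discusses earlier work.
In Section \ref{sec:through} we solve the Gauss equation and continue the
surface through infinity. The monodromy problem is solved near Fuchsian groups
in Section \ref{sec:def} and along long graphs in Section \ref{sec:graphs}.
Section \ref{sec:will} treats $\Hy^3$ and interprets the solutions as closed
Willmore surfaces.

\section{Renormalised area and the Neumann datum}\label{sec:pre}

Let $\Gamma\subset\PSL(2,\C)$ be discrete and torsion-free, with domain of
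discontinuity $\Omega$. We write $N=\Hy^3/\Gamma$ and
$\bar N=(\Hy^3\cup\Omega)/\Gamma$.

\begin{definition}
Let $S$ be a compact connected oriented surface with non-empty boundary. A
\emph{conformally compact minimal surface} is a $C^3$ immersion
$f\colon S\to\bar N$ with $f^{-1}(\partial\bar N)=\partial S$ which is
transversal to $\partial\bar N$ and minimal in the interior.
\end{definition}

In the half-space $\{(x,y,t)\mid t>0\}$ the hyperbolic mean curvature is
$tH+n_t$, where $H$ and $n$ are the Euclidean mean curvature and normal. Hence
$f$ meets the ideal boundary orthogonally. Near a boundary point it is, after an
isometry, a graph $y=u(x,t)$ with $u=u_x=0$ at the origin. With
$\varpi=\sqrt{1+|\nabla u|^2}$, the second fundamental form is
\begin{equation}\label{II}
\II_{ij}=\frac1{\varpi t}\Big(u_{ij}-\frac{u_t}{t}(\delta_{ij}+u_iu_j)\Big),
\end{equation}
and minimality reads
\begin{equation}\label{mse}
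\mathcal Lu:=a^{ij}u_{ij}-\tfrac2t\,u_t=0,\qquad
a^{ij}=\delta_{ij}-\varpi^{-2}u_iu_j .
\end{equation}

\begin{lemma}\label{lem:II}
The tensor $\II$ extends continuously to $S$. At the origin,
$\II(\partial_x,\partial_x)=-\frac12u_{ttt}$.
\end{lemma}
\begin{proof}
On $t=0$, equation \eqref{mse} gives
\begin{equation}\label{bdry}
u_t=0,\qquad u_{xx}=(1+u_x^2)\,u_{tt}.
\end{equation}
So the bracket in \eqref{II} is a $C^1$ function vanishing on $t=0$. Its
$t$-derivative at the origin, for $i=j=x$, is
$u_{xxt}-\frac12u_{ttt}=-\frac12u_{ttt}$.
\end{proof}

\begin{definition}
The \emph{Neumann datum} of $f$ is the restriction of $\II$ to $T\partial S$. If
it vanishes, $f$ has \emph{free ideal boundary}. The surface is
\emph{nondegenerate} if it has no non-zero Jacobi field tending to zero at
infinity.
\end{definition}

We use the following from \cite{AM}, for properly embedded minimal surfaces of
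class $C^{3,\alpha}$ in convex cocompact manifolds. The first variation of
$\mathcal A$ is a non-zero constant times $\int_{\partial S}u_{ttt}\,v\,ds$,
where $v$ is the normal velocity of the boundary curve. At a nondegenerate
surface every $v$ occurs. Thus a nondegenerate surface is critical for
$\mathcal A$ if and only if it has free ideal boundary.

\begin{example}
Totally geodesic surfaces have free ideal boundary. So does the quotient of a
helicoid by a screw motion: the rulings are asymptotic lines orthogonal to the
boundary, and $\II$ is trace-free.
\end{example}

\begin{question}\label{question}
Does $\mathcal A$ have any other nondegenerate critical points, either in
$\Hy^3$ or in a convex cocompact quotient?
\end{question}

\begin{remark}[Related work]
Minimal surfaces which pass through the sphere at infinity go back to the
Willmore tori of Babich and Bobenko \cite{BB}. Branched examples of high genus,
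with monodromy, are constructed in \cite{HH}. Kobayashi and Wang \cite{KW} show
that an analytic germ is symmetric in the sphere at infinity exactly when its
Neumann datum vanishes. They construct annuli with this property in $\Hy^4$ and
prove that none exists in $\Hy^3$. The description of closed minimal surfaces by
a conformal structure and a small quadratic differential is due to Uhlenbeck
\cite{Uh}.
\end{remark}

\section{Solutions through the ideal boundary}\label{sec:through}

Let $H$ be the upper half-plane with coordinate $\zeta=x+iy$ and metric
$g_0=y^{-2}|d\zeta|^2$. Let $\Gamma_0\subset\PSL(2,\R)$ be a Schottky group of
rank $r\geq2$ with domain of discontinuity $\Omega_0\subset\C P^1$. Then
\[X=\big(H\cup(\Omega_0\cap\R P^1)\big)/\Gamma_0\]
is a compact bordered Riemann surface, and its double $\Omega_0/\Gamma_0$ has
genus $r$.

\begin{definition}
We denote by $\Q(\Gamma_0)$ the space of $\Gamma_0$-invariant holomorphic
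quadratic differentials $q=Q\,d\zeta^2$ on $\Omega_0$ with
$\overline{Q(\bar\zeta)}=-Q(\zeta)$. We put $|q|=y^2|Q|$ and
$\|q\|=\sup_H|q|$.
\end{definition}

By Riemann--Roch, $\Q(\Gamma_0)$ has real dimension $3r-3$. From now on $C$
denotes a positive constant which may change from line to line. It is universal
unless stated otherwise.

\subsection{The Gauss equation}
The metric $g=e^{2\varphi}g_0$ and the form $\II=\Re q$ belong to a minimal
immersion $H\to\Hy^3$ if and only if
\begin{equation}\label{gauss}
\Delta_0\varphi=e^{2\varphi}-1+|q|^2e^{-2\varphi}.
\end{equation}
We measure the size of $q$ near a point $p\in H$ by
\[\mu(p)=\sup_{p'\in H}|q(p')|^2e^{-d(p,p')/10}\leq\|q\|^2 .\]
For $q\neq0$ the function $\log\mu$ is $\frac1{10}$-Lipschitz.

\begin{lemma}\label{lem:gauss}
For $\|q\|\leq\frac14$, equation \eqref{gauss} has a unique solution on $H$ with
$\frac12\leq e^{2\varphi}\leq1$. It is $\Gamma_0$-invariant and satisfies
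\begin{equation}\label{est}
|\varphi|+|\nabla\varphi|\leq C\mu .
\end{equation}
It depends continuously in $C^1_{loc}$ on $q$, for locally uniform convergence
on $H$.
\end{lemma}
\begin{proof}
The constants $-\frac12\log2$ and $0$ are a sub- and a supersolution, so a
solution exists. In this range the $\varphi$-derivative of the right hand side
is at least $\frac34$, and the Omori--Yau maximum principle gives uniqueness.
Invariance follows, and so does continuity, by elliptic estimates.

In the same range $(e^{2\varphi}-1)/\varphi\geq1$, whence
\begin{equation}\label{sub}
(1-\Delta_0)(-\varphi)\leq2|q|^2 .
\end{equation}
The Green function $G$ of $1-\Delta_0$ decays like $e^{-\sigma d}$ with
$\sigma=\frac{1+\sqrt5}2$, so $Ge^{d/10}$ is integrable on $H$. As $\varphi$ is
bounded, $0\leq-\varphi\leq2G*|q|^2\leq C\mu$. Then $|\Delta_0\varphi|\leq C\mu$,
and the interior gradient estimate gives \eqref{est}.
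\end{proof}

The next lemma uses the classical device of reading a singular operator as a
Laplacian in higher dimensions. For boundary regularity in Liouville's equation,
which is the case $q=0$, see \cite{Ki}.

\begin{lemma}\label{lem:even}
Near every point of $\Omega_0\cap\R$, the function $v=\varphi/y^2$ extends to a
real analytic function which is even in $y$.
\end{lemma}
\begin{proof}
On a funnel of $X$ write $g_0=(ds^2+d\psi^2)/\sin^2\psi$ with
$0<\psi\leq\frac\pi2$. The function $\beta=\sin^{3/2}\psi$ satisfies
$(1-\Delta_0)\beta\geq\frac14\beta$, and $|q|^2=O(\sin^4\psi)$. By \eqref{sub}
and the maximum principle, $-\varphi$ is bounded by a multiple of $\beta$. Hence
$v=O(y^{-1/2})$ locally.

With the entire function $E(a)=(e^{2a}-1-2a)/a^2$, equation \eqref{gauss}
becomes
\begin{equation}\label{six}
v_{xx}+v_{yy}+\tfrac4y\,v_y=v^2E(y^2v)+|Q|^2e^{-2y^2v}.
\end{equation}
Put $y=|\eta|$ with $\eta\in\R^5$. The left hand side is then the Laplacian of
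$\R\times\R^5$. Since $|Q|^2$ is analytic and even in $y$, the right hand side
is an analytic function of $(x,\eta,v)$. On our solution it is $O(|\eta|^{-1})$,
and so lies in $L^4_{loc}$.

The line $\eta=0$ has codimension five and $v=O(|\eta|^{-1/2})$. A cut-off
argument therefore shows that \eqref{six} holds across this line in the sense of
distributions. Thus $v\in W^{2,4}_{loc}(\R^6)\subset C^{0,1/2}_{loc}$, and $v$ is
smooth and analytic by elliptic regularity. Now restrict to
$\eta=(y,0,0,0,0)$.
\end{proof}

\subsection{Continuation of the surface}
View $\Hy^3$ as the hyperboloid in $\R^{3,1}$, and $S^3$ as the projectivised
light cone of $\R^{3,1}\oplus\R e$, where $e$ is a spacelike unit vector. The
points $[P+e]$ and $[P-e]$ with $P\in\Hy^3$ form two copies of $\Hy^3$. Their
common ideal boundary is the sphere $e^\perp$.

\begin{proposition}\label{prop:surface}
Let $q\in\Q(\Gamma_0)$ with $\|q\|\leq\frac14$, and let $f\colon H\to\Hy^3$ be
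the minimal immersion with metric $e^{2\varphi}g_0$ and $\II=\Re q$. Its
monodromy $\rho$ is an isomorphism onto a Schottky group $\Gamma$, and $f$
induces a real analytic embedding $X\to\bar N$. This surface is nondegenerate
and has free ideal boundary.

Moreover, $f$ extends to a real analytic conformal immersion $\Omega_0\to S^3$
which intertwines $\zeta\mapsto\bar\zeta$ with the reflection in $e^\perp$.
\end{proposition}
\begin{proof}
Work near a point of $\Omega_0\cap\R$ and put $w=ye^{-\varphi}$, so that
$g=w^{-2}|d\zeta|^2$. By Lemma \ref{lem:even}, $w$ is analytic and odd in $y$,
with $w_y=1$ on $y=0$. Hence $w_{xx}$, $w_{yy}$ and $w_{xy}$ vanish on $y=0$, and
$c=w_{\zeta\zeta}/w$ is analytic.

Let $\nu$ be the unit normal and $Y=wf$. The structure equations of $f$ give
\begin{equation}\label{system}
Y_{\zeta\zeta}=cY+\tfrac12wQ\,\nu,\qquad
\nu_\zeta=-Q\,(wY_{\bar\zeta}-w_{\bar\zeta}Y),
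\end{equation}
compare \cite{BPP}. Together with their conjugates and the
$\bar\zeta$-derivative of the first equation, these form a closed linear first
order system for $(Y,Y_\zeta,Y_{\bar\zeta},Y_{\zeta\bar\zeta},\nu)$. Its
coefficients are analytic across $y=0$. Integrating along vertical lines extends
$Y$ and $\nu$ analytically.

The map $\hat Y=Y+we$ is null and satisfies
$\langle d\hat Y,d\hat Y\rangle=|d\zeta|^2$. Both identities hold for $y>0$,
hence everywhere. They imply
$\langle\hat Y,\hat Y_{\zeta\bar\zeta}\rangle=-\frac12$, so $\hat Y\neq0$ and
$[\hat Y]$ is a conformal immersion extending $f$. It crosses $e^\perp$
transversally along $y=0$, because $\langle\hat Y,e\rangle=w$.

In terms of $Y$ and the Euclidean Laplacian, the equation $\Delta_gf=2f$ reads
\[w\Delta Y-2\nabla w\cdot\nabla Y+\Big(\frac{2(|\nabla w|^2-1)}w-\Delta w\Big)Y=0 .\]
Since $|\nabla w|^2-1=O(y^2)$, it follows that $Y_y=0$ on $y=0$. Both $w$ and $Q$
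change sign under reflection, in the sense that $w(\bar\zeta)=-w(\zeta)$ and
$\overline{Q(\bar\zeta)}=-Q(\zeta)$. So $(Y(\bar\zeta),\nu(\bar\zeta))$ also
solves \eqref{system}, and it has the same initial data on $y=0$. Thus $Y$ is
even in $y$ while $w$ is odd. This is the asserted symmetry, and it defines the
extension on all of $\Omega_0$.

The principal curvatures are $\pm\lambda$ with
$\lambda=|q|e^{-2\varphi}\leq\frac12$, and $g$ is complete. By \cite{Ep}, $f$ is
an injective quasi-isometric embedding, and so it extends injectively to
$\R P^1$. Hence $\rho$ is faithful and $\Gamma$ is convex cocompact, with limit
set the image of the limit set of $\Gamma_0$. Being free, $\Gamma$ is a Schottky
group \cite{Ma}, and $f$ descends to an embedding of $X$.

The Jacobi operator is $\Delta_g-2+2\lambda^2$, so the surface is nondegenerate
by the maximum principle. Finally, $\II(\partial_x,\partial_x)=\Re Q=0$ on the
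boundary.
\end{proof}

\section{Deformations of Fuchsian groups}\label{sec:def}

Regard $\Gamma_0$ as a subgroup of $\mathrm{SO}(2,1)\subset\mathrm{SO}(3,1)$. The
splitting $\mathfrak{so}(3,1)=\mathfrak{so}(2,1)\oplus\R^{2,1}$ decomposes the
tangent space of Schottky space at $\Gamma_0$ as
\[H^1(\Gamma_0,\mathfrak{so}(2,1))\oplus H^1(\Gamma_0,\R^{2,1}).\]
Both summands have dimension $3r-3$, and the first is tangent to the Fuchsian
locus.

Let $P=\frac1{2y}(|\zeta|^2+1,|\zeta|^2-1,2x)$ be the standard isometry from $H$
to the hyperboloid in $\R^{2,1}$, and define $B_q$ by
$g_0(B_q\cdot,\cdot)=\Re q$. Differentiating $P$ gives
\begin{equation}\label{beta}
\beta_q:=dP\circ B_q
=\tfrac12\Re\big(-iQ\,(\zeta^2+1,\zeta^2-1,2\zeta)\,d\zeta\big).
\end{equation}
This equivariant $1$-form is closed and coclosed.

\begin{lemma}\label{lem:eichler}
The map $\Q(\Gamma_0)\to H^1(\Gamma_0,\R^{2,1})$, $q\mapsto[\beta_q]$, is an
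isomorphism.
\end{lemma}
\begin{proof}
The dimensions agree, so it suffices to prove injectivity. Suppose that
$\beta_q=d\sigma$ with $\sigma$ equivariant. By \eqref{beta}, $\sigma$ is smooth
up to $\partial X$. Since $-iQ$ is real on the real axis, $*\beta_q$ restricts to
zero on $\partial X$. Hence
\[\int_X\operatorname{tr}(B_q^2)\,dA_0=\int_X\langle d\sigma\wedge*\beta_q\rangle
=\int_{\partial X}\langle\sigma,*\beta_q\rangle=0,\]
and $q=0$.
\end{proof}

\begin{theorem}\label{thm:fuchsian}
Let $\Gamma_0$ be a Fuchsian Schottky group of rank $r\geq2$ with bordered
quotient $X$. For every Schottky group $\Gamma$ sufficiently close to $\Gamma_0$,
the manifold $\Hy^3/\Gamma$ contains an embedded nondegenerate critical point of
$\mathcal A$ which is diffeomorphic to $X$. It is not totally geodesic unless
$\Gamma$ is Fuchsian.
\end{theorem}
\begin{proof}
Choose coordinates $(s,s')\in\R^{3r-3}\times\R^{3r-3}$ on Schottky space near
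$\Gamma_0$ in which the Fuchsian groups $\Gamma_s$ are the points $(s,0)$. The
spaces $\Q(\Gamma_s)$ form a continuous vector bundle, with local frames given
by Poincar\'e series. Let $q(s,b)$, $b\in\R^{3r-3}$, be a linear trivialisation.
Let $\Psi(s,b)$ be the monodromy of the surface that Proposition
\ref{prop:surface} assigns to $q(s,b)$. By Lemma \ref{lem:gauss}, $\Psi$ is
continuous near $0$, and $\Psi(s,0)=(s,0)$.

Consider the Maurer--Cartan form of an adapted frame of $f$. By \eqref{est} it
differs from the Fuchsian one by a term linear in $q$ and an error
$O(\|q\|^2)$. The linear term records $d\nu=-dP\circ B_q$ and takes values in the
summand $\R^{2,1}$. Integrating along paths which represent generators gives
\[\Psi(s,b)=(s,0)+D_sb+O(|b|^2)\]
uniformly in $s$. Here $D_s$ is continuous in $s$, and $D_0b$ is, up to sign, the
class $[\beta_{q(0,b)}]$.

By Lemma \ref{lem:eichler}, $\Psi$ is an invertible linear map up to an error
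$o(|s|+|b|)$. By Brouwer's theorem its image contains a neighbourhood of $0$.
Finally, if $q=0$ then the monodromy is Fuchsian.
\end{proof}

\section{Existence along long graphs}\label{sec:graphs}

\subsection{Ribbon graphs}
Let $G$ be a finite connected trivalent graph whose fundamental group has rank
$r\geq2$. It has $3r-3$ edges. A \emph{ribbon structure} is a cyclic order of the
half-edges at each vertex. It determines an oriented bordered surface, the
\emph{thickening} of $G$. For a half-edge $h$, let $h'$ be its successor at the
same vertex, and let $\bar h$ be the other half of its edge.

Regard $H$ as a plane in $\Hy^3$. We identify oriented orthonormal frames of
$\Hy^3$ with $\PSL(2,\C)$, in such a way that the identity is based at $i\in H$,
has its first vector pointing to $\infty$, and has its third vector normal to
$H$. Let $U,W\in\PSL(2,\R)$ be the rotations about $i$ through $2\pi/3$ and
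$\pi$, and let $D(z)$ be the map $\xi\mapsto e^z\xi$.

\begin{definition}
A \emph{framing} of $\rho\colon\pi_1G\to\PSL(2,\C)$ assigns $\rho$-equivariantly
a frame $F_h$ to each half-edge of the universal cover of $G$, such that
$F_{h'}=F_hU$. Its \emph{transitions} $T_h$ are defined by
$F_{\bar h}=F_hT_hW$.
\end{definition}

The transitions depend only on the half-edges of $G$, satisfy
$T_{\bar h}=WT_h^{-1}W$, and determine $\rho$ up to conjugation. Given a complex
number $z_e$ for each edge $e$, we write $\rho_z$ for the representation with
$T_h=D(z_e)$ on both halves of $e$.

\begin{definition}
A \emph{geodesic spine} of an oriented complete hyperbolic $3$-manifold $N$ is a
map $G\to N$ which induces an isomorphism of fundamental groups and sends the
edges to geodesic segments meeting at angles $2\pi/3$.
\end{definition}

These are the conditions satisfied by carrier graphs of least length, compare
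\cite{Wh}. The three directions at a vertex of a geodesic spine are coplanar, so
a ribbon structure selects a normal there. Hence the holonomy of $N$ is
$\rho_z$, where $\Re z_e$ is the length of $e$. The twist $\Im z_e$ is determined
modulo $2\pi$.

\begin{lemma}\label{lem:normal}
There are universal $\delta_0,R_0>0$ with the following property. Suppose that a
framing of $\rho$ has transitions $T_h=A_hD(z'_e)B_h$, where $A_h$ and $B_h$ are
within $\delta\leq\delta_0$ of the identity and $\Re z'_e\geq R\geq R_0$. Then
$\rho$ is conjugate to $\rho_z$ for some $z$ with
\[|z_e-z_e'|\leq C(\delta+e^{-R}),\]
and $z$ can be chosen to depend continuously on the data.
\end{lemma}
\begin{proof}
Fix a small closed disc $\mathcal D$ about $\infty\in\C P^1$. Given points
$p_h\in\mathcal D$, one for each half-edge of $G$, let $g_h(p)$ be the M\"obius
map with
\[\infty\mapsto p_h,\qquad U\infty\mapsto Up_{h'},\qquad
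U^2\infty\mapsto U^2p_{h''}.\]
It is close to the identity and is a $C$-Lipschitz function of $p$ in the
supremum metric. Moreover $g_{h'}=U^{-1}g_hU$. So $F_hg_h$ is again a framing of
$\rho$, with transitions $\tilde T_h=g_h^{-1}T_hWg_{\bar h}W$.

All the $\tilde T_h$ fix $\infty$ if and only if
\[p_h=T_hW\big(g_{\bar h}(p)(0)\big)\qquad\text{for all }h.\]
The point $Wg_{\bar h}(p)(0)$ is close to $\infty$, where $D(z'_e)$ contracts by a
factor $O(e^{-R})$. Thus the right hand side is a contraction in $p$, with values
within $C(\delta+e^{-R})$ of $\infty$. It has a unique fixed point, which depends
continuously on the data.

For this $p$, the relation $\tilde T_{\bar h}=W\tilde T_h^{-1}W$ shows that
$\tilde T_h$ fixes $0$ as well. Hence $\tilde T_h=\tilde T_{\bar h}=D(z_e)$. We
also have $\tilde T_h=\tilde AD(z_e')\tilde B$ with $\tilde A,\tilde B$ within
$C(\delta+e^{-R})$ of the identity. Comparing upper left entries gives
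$e^{z_e-z_e'}=1+O(\delta+e^{-R})$, and we take the principal logarithm.
\end{proof}

\subsection{Quadratic differentials on long graphs}
Let $L=(L_e)$ be real with all $L_e\geq R_0$, where $R_0$ will be enlarged
finitely many times. Then $\rho_L$ preserves $H$, and the universal cover of $G$
maps to a geodesic tree in $H$. The perpendicular bisectors of the edges extend
to pairwise disjoint circles in $\C P^1$. By the ping-pong argument,
$\Gamma_L=\rho_L(\pi_1G)$ is a Fuchsian Schottky group, and its bordered quotient
$X_L$ is the thickening of $G$. The circles cut the domain of discontinuity into
three-holed spheres, one for each vertex of the tree.

Choose a coordinate $\xi$ on $H$ in which a lift of $e$ is the segment from $i$
to $ie^{L_e}$. The other two edges at $i$ point towards $\pm1/\sqrt3$. For large
$R_0$ the limit set therefore misses the annulus
$\frac23<|\xi|<\frac32e^{L_e}$. For $q=Q\,d\xi^2\in\Q(\Gamma_L)$, the constant
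term of the Laurent series of $\xi^2Q$ on this annulus is imaginary, and we
denote it by $i\tau_e$. It does not depend on the lift or the direction of $e$.
Put
\[s(\xi)=\min(\log|\xi|,\;L_e-\log|\xi|).\]

\begin{lemma}\label{lem:tau}
For $1\leq|\xi|\leq e^{L_e}$ we have
\begin{equation}\label{laurent}
|\xi^2Q-i\tau_e|\leq C\|q\|\,e^{-s(\xi)}.
\end{equation}
If $R_0$ is large, then $\|q\|\leq C\max_e|\tau_e|$. Consequently
$q\mapsto(\tau_e)$ is an isomorphism onto $\R^{3r-3}$, and $q$ depends
continuously on $(L,\tau)$.
\end{lemma}
\begin{proof}
Suppose that $Q$ is holomorphic near a closed disc of radius $a$ centred at
$x_0\in\R$, and that $(\Im\xi)^2|Q|\leq\|q\|$ there. On the boundary circle,
$|(\xi-x_0)^2-a^2|=2a\,|\Im\xi|$. The maximum principle for
$((\xi-x_0)^2-a^2)^2Q$ therefore gives
\begin{equation}\label{local}
|Q|\leq C\|q\|\,a^{-2}\qquad\text{for }|\xi-x_0|\leq a/2 .
\end{equation}
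Hence $|\xi^2Q|\leq C\|q\|$ on $\frac34\leq|\xi|\leq\frac43e^{L_e}$, and Cauchy's
estimates yield \eqref{laurent}.

If the second claim fails, there are graphs $G_n$, lengths with
$\min_eL^n_e\to\infty$, and differentials with $\|q_n\|=1$ and
$\max_e|\tau^n_e|\to0$. Choose a vertex whose three-holed sphere contains a point
of $H$ with $|q_n|\geq\frac12$. Move this vertex to $i$, with edges pointing to
$\infty$ and $\pm1/\sqrt3$.

By \eqref{local}, a subsequence of $q_n$ converges locally uniformly on the
complement of these three points in $\C P^1$. By \eqref{laurent} the limit has at
most simple poles there. A non-zero quadratic differential on $\C P^1$ has at
least four poles counted with multiplicity, so the limit is zero.

In the coordinate of each of the three edges, \eqref{laurent} also gives
$|q_n|\leq|\tau^n_e|+C/K$ on $K\leq|\xi|\leq e^{L^n_e/2}$. Fix $K$ with
$C/K<\frac14$. The rest of the three-holed sphere is a fixed compact set on which
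$q_n\to0$. So $|q_n|<\frac12$ on the whole piece for large $n$, a contradiction.

Thus $q\mapsto(\tau_e)$ is injective, and it is bijective by dimension. If
$(L^n,\tau^n)\to(L,\tau)$, the corresponding differentials form a normal family
by \eqref{local}. Every limit lies in $\Q(\Gamma_L)$ and has coefficients $\tau$.
This proves continuity.
\end{proof}

\subsection{The monodromy}
Let $q\in\Q(\Gamma_L)$ be small and let $f$ be the surface of Proposition
\ref{prop:surface}. At each vertex of the tree let $F_h$ be the frame whose first
vector is tangent to the image of $h$ and whose third vector is $\nu$. Since $f$
is conformal, this is a framing of its monodromy.

\begin{lemma}\label{lem:transport}
There is a sign $\varepsilon=\pm1$, depending only on orientation conventions,
such that the following holds whenever $\|q\|$ is smaller than a universal
constant. The transitions are $T_h=A_hD(z_e')B_h$, where $A_h$ and $B_h$ are
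within $C\|q\|$ of the identity and
\[|z'_e-L_e-i\varepsilon\tau_eL_e|\leq C\big(\|q\|+\tau_e^2L_e\big).\]
The factors depend continuously on $(L,\tau)$.
\end{lemma}
\begin{proof}
We may assume $q\neq0$. By $T_{\bar h}=WT_h^{-1}W$ it suffices to treat one
direction of each edge. Parametrise the edge by $g_0$-arclength
$\ell\in[0,L_e]$, and let $F(\ell)$ be the adapted frame along it, so that
$T_h=F(0)^{-1}F(L_e)$. Then
\[F^{-1}F'=\begin{pmatrix}m&k\\-\bar k&-m\end{pmatrix},\qquad
2m=e^{\varphi}+i\varepsilon e^{-\varphi}\Im(\xi^2Q).\]
The two terms of $2m$ are the speed of the curve and the rate at which $\nu$
turns about it. The entry $k$ records the normal and the geodesic curvature, so
$|k|\leq C(|q|+|\nabla\varphi|)\leq C\sqrt\mu$ by \eqref{est}.

Solve the Riccati equations
\[b'=-k-2mb-\bar kb^2,\quad b(0)=0,\qquad
c'=\bar k+2mc+kc^2,\quad c(L_e)=0 .\]
We have $\Re(2m)\geq1/\sqrt2$, while $\log\sqrt\mu$ is $\frac1{20}$-Lipschitz.
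So for small $\|q\|$ a universal multiple of $\sqrt\mu$ is a barrier for $|b|$ in
the forward direction and for $|c|$ in the backward direction. Hence both
solutions exist on $[0,L_e]$, with $|b|+|c|\leq C\sqrt\mu$.

The gauge $\gamma=\left(\begin{smallmatrix}1&b\\c&1\end{smallmatrix}\right)$
makes the system diagonal, with entries $m+kc$ and $-m-\bar kb$. Thus
$T_h=\gamma(0)D(z_e')\gamma(L_e)^{-1}$, where by \eqref{est} and \eqref{laurent}
\[z'_e=\int_0^{L_e}(2m+kc+\bar kb)\,d\ell
=L_e+i\varepsilon\tau_eL_e+O\Big(\|q\|+\int_0^{L_e}\mu\,d\ell\Big).\]

It remains to estimate $\mu$ at a point of the edge whose distance from the
nearer end is $s$. The function $\log|\xi|$ is $1$-Lipschitz on $H$. So by
\eqref{laurent}, $|q|\leq|\tau_e|+C\|q\|e^{-s/2}$ within distance $s/2$ of the
point. Points farther away contribute at most $\|q\|^2e^{-s/20}$ to $\mu$. Hence
\[\mu\leq C\big(\tau_e^2+\|q\|^2e^{-s/20}\big),\qquad
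\int_0^{L_e}\mu\,d\ell\leq C\big(\tau_e^2L_e+\|q\|^2\big).\]
Continuity follows from Lemmas \ref{lem:gauss} and \ref{lem:tau}.
\end{proof}

\begin{theorem}\label{thm:main}
For every integer $n\geq1$ there is a constant $R$, depending only on $n$, with
the following property. Let $N$ be an oriented complete hyperbolic $3$-manifold
with a geodesic spine $G$ of rank $r\geq2$, all of whose edges have length at
least $R$. Fix any ribbon structure on $G$. Then $N$ is a Schottky manifold, and
it contains at least $n^{3r-3}$ distinct embedded nondegenerate critical points
of $\mathcal A$ which are diffeomorphic to the thickening of $G$. They are not
totally geodesic unless $N$ is Fuchsian.
\end{theorem}
\begin{proof}
The holonomy of $N$ is $\rho_{z^*}$ with $\Re z^*_e\geq R$. There are $n^{3r-3}$
choices of $z^*$ with $0\leq\Im z_e^*<2\pi n$. Fix one, and let $\mathcal P$ be
the polydisc of all $Z=L+i\theta$ with $|Z_e-z_e^*|\leq1$.

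For $Z\in\mathcal P$ let $q\in\Q(\Gamma_L)$ be the differential with
$\tau_e=\varepsilon\theta_e/L_e$. For large $R$, Lemma \ref{lem:tau} gives
\[\|q\|\leq Cn/R,\qquad\tau_e^2L_e\leq Cn^2/R .\]
So Proposition \ref{prop:surface} applies. By Lemmas \ref{lem:transport} and
\ref{lem:normal}, the monodromy of the resulting surface is conjugate to
$\rho_{z(Z)}$, where $z\colon\mathcal P\to\C^{3r-3}$ is continuous and
\[|z_e(Z)-Z_e|\leq C\big(n^2/R+e^{-R}\big).\]
Choose $R$ so large that the right hand side is at most $1$. Then
$Z\mapsto z^*+Z-z(Z)$ maps $\mathcal P$ into itself. At a fixed point
$z(Z)=z^*$, so the corresponding surface lies in $N$. It is embedded and
nondegenerate and has free ideal boundary, and it is therefore critical.

To see that the surfaces are distinct, note that the inclusion of such a surface
into $N$ identifies its fundamental group with $\pi_1G$. So the surface
determines the marked group $\Gamma_L$ and the differential $q$. The group
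determines $L$: total length is a convex function of the positions of the
vertices, and the geodesic graph with angles $2\pi/3$ is its unique minimiser.
The differential then determines $\theta$. Thus the surface determines $Z$, and
the polydiscs belonging to different choices of $z^*$ are disjoint.

Finally, a totally geodesic surface carrying $\pi_1N$ exists only if $N$ is
Fuchsian.
\end{proof}

\section{Hyperbolic space and closed Willmore surfaces}\label{sec:will}

We now show that the fundamental group of $N$ is indispensable. Comparison with
a plane over an inscribed osculating circle is the method of \cite{AM}. The
small additional observation here is that one side of one innermost curve
suffices.

\begin{lemma}\label{lem:hopf}
Let $u\geq0$ be a $C^3$ solution of \eqref{mse} near the origin in
$\{t\geq0\}$, with $u=u_x=u_{xx}=0$ at the origin. Then either $u$ vanishes near
the origin or $u_{ttt}(0,0)>0$.
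\end{lemma}
\begin{proof}
By \eqref{bdry} we have $a^{tt}=1+O(t^2)$ and $a^{xt}=O(t)$, and
$a^{xx}\geq\frac12$ near the origin. Fix a small $a>0$ and put
$\chi=(a^2-x^2)^2$ and $\beta=\chi\,(t^3+t^4)$. Then
\[\mathcal L\beta=\chi\,\big(4t^2+O(t^3)\big)+a^{xx}\chi''\,(t^3+t^4)
+\chi'\,O(t^3).\]
Near $x=\pm a$ the second term is positive and dominates the third. Elsewhere the
first term dominates for small $t$. So $\mathcal L\beta\geq0$ on a rectangle
$|x|\leq a$, $0<t\leq t_0$.

If $u$ does not vanish near the origin, then $u>0$ on the top side by the strong
maximum principle. On the other three sides $\beta=0$. Hence $u\geq\delta\beta$
on the rectangle for some $\delta>0$. By \eqref{bdry}, $u_t=u_{tt}=0$ at the
origin, so $u(0,t)\geq\delta a^4t^3$ forces $u_{ttt}(0,0)>0$.
\end{proof}

\begin{theorem}\label{thm:rigid}
Let $f\colon S\to\overline{\Hy^3}$ be a conformally compact minimal surface whose
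restriction to $\partial S$ is injective. If $f$ has free ideal boundary, then it
is an embedding onto a totally geodesic plane. In particular, planes are the
only nondegenerate critical points of $\mathcal A$ in $\Hy^3$, whatever the genus
and the number of boundary curves.
\end{theorem}
\begin{proof}
The set $f(\partial S)$ consists of finitely many disjoint Jordan curves. An
innermost one bounds a disc $\mathcal D$ which is disjoint from all of them. By
Kneser's theorem \cite{Kn}, every domain bounded by a $C^2$ Jordan curve contains
an open round disc whose boundary circle osculates the curve at some point. After
an isometry, this round disc in $\mathcal D$ is $\{y<0\}$ and the point is the
origin.

We claim that $f(S)$ lies in the closure of $\{y\geq0\}$. Take a round disc with
closure in $\{y<0\}$, and let $\phi$ be a linear function on $\R^{3,1}$ which is
negative exactly on the hyperbolic half-space over it. The set
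$\{\phi\circ f\leq0\}$ is compact in the interior of $S$, and
$\Delta(\phi\circ f)=2\,\phi\circ f$ excludes a negative minimum. So
$\phi\circ f\geq0$. Exhausting $\{y<0\}$ by such discs proves the claim.

Near the origin, $f$ is therefore the graph of a function $u$ as in Lemma
\ref{lem:hopf}. By Lemma \ref{lem:II}, $u_{ttt}(0,0)=0$, so $u$ vanishes near the
origin. By analyticity $f$ takes values in the plane $y=0$. It is a proper local
diffeomorphism into this plane, hence a covering, and hence an embedding.
\end{proof}

Together with Theorems \ref{thm:fuchsian} and \ref{thm:main}, this answers
Question \ref{question}. The surfaces in those two theorems also have a meaning
in conformal geometry. A Schottky group $\Gamma$ of rank $r$, with limit set
$\Lambda$, acts on $S^3$ by M\"obius transformations. The quotient
$(S^3\setminus\Lambda)/\Gamma$ is the double of $\bar N$, a conformally flat
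connected sum of $r$ copies of $S^1\times S^2$.

\begin{theorem}\label{thm:willmore}
Each surface in Theorems \ref{thm:fuchsian} and \ref{thm:main} is one half of a
closed, embedded, real analytic Willmore surface of genus $r$ in
$(S^3\setminus\Lambda)/\Gamma$. This surface is invariant under the reflection in
$\partial\bar N$ and is umbilic along its intersection with $\partial\bar N$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:surface}, $f$ extends to an analytic immersion of the
closed surface $\Omega_0/\Gamma_0$. It commutes with the reflection and embeds
each half into one copy of $\bar N$, so it is an embedding. Minimal surfaces in
$\Hy^3$ are Willmore, and the Willmore equation is conformally invariant. It
therefore holds off $\partial X$, and everywhere by continuity. By
\eqref{system} the conformal Hopf differential is $\frac12wQ$, which vanishes
along $\partial X$.
\end{proof}

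\begin{remark}
Two questions remain open. The first is whether every Schottky manifold contains
a surface with free ideal boundary which carries its fundamental group. Our
method needs small principal curvatures. The second is whether Theorem
\ref{thm:rigid} holds when the boundary curves may cross, in which case there
need not be an inscribed osculating circle. For annuli this is settled in
\cite{KW}.
\end{remark}

\end{document}
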